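\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal F}
\newcommand{\Faff}{\mathcal F_{\mathrm{aff}}}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Fol}{Fol}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\dv}{div}

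\begin{document}

\title{Degree-zero foliations on adjoint varieties via developing maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of Kuster's theorem that a codimension-one foliation of degree zero on an adjoint variety of Picard number one is a pencil of hyperplane sections. A rational curve transverse to the foliation serves as a coordinate on the local space of leaves, and these coordinates glue by the monodromy theorem. The proof needs no case distinction and applies to every rational homogeneous variety of Picard number one. Taking Schwarzian derivatives of the same coordinates, we also reprove Kuster's algebraic integrability theorem on Fano varieties and her classification in Picard number two.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X$ be a complex projective manifold. A codimension-one foliation $\F$ on $X$ with normal bundle $N$ is given by a twisted form $\omega\in H^0(X,\Omega^1_X\otimes N)$ that satisfies $\omega\wedge d\omega=0$ and vanishes on no divisor. Up to scalars, these forms make up a quasi-projective variety $\Fol(X,N)$, and one would like to know its irreducible components.

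On $\PP^n$, the foliations with $N=\OO(2)$ are the pencils of hyperplanes. The next two cases were settled by Jouanolou \cite{Jou} and by Cerveau and Lins Neto \cite{CLN}. For other ambient varieties, see \cite{LPT13} on Fano threefolds and \cite{FKLM} on complete intersections. Benedetti, Faenzi and Muniz \cite{BFM} showed that on several cominuscule Grassmannians every foliation with $N=\OO(2)$ is a pencil of hyperplane sections, and Benedetti, Kuster and Muniz \cite{BKM} recently covered all cominuscule Grassmannians.

Kuster \cite{Kus} treated the \emph{adjoint varieties}, which are the closed orbits in $\PP\mathfrak g$ for $\mathfrak g$ a simple Lie algebra. Her results are phrased in terms of the following notion. As in her paper, a \emph{family} of rational curves is an irreducible component of the space of rational curves on $X$. It is \emph{dominating} if its members sweep out a dense subset.

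\begin{definition}[\cite{Kus}]
Let $H$ be a dominating family of rational curves, and let $f\colon\PP^1\to X$ parametrize a general member. The \emph{degree} $\deg_H\F$ is the number of zeros of $f^*\omega\in H^0(\PP^1,\Omega^1_{\PP^1}\otimes f^*N)$, or $-\infty$ if $f^*\omega=0$.
\end{definition}

We give new proofs of the three theorems stated in the introduction of \cite{Kus}. In the first two, Kuster takes $H$ to be minimal; we do not need this hypothesis.

\begin{theorem}\label{T:Fano}
Let $X$ be a Fano manifold of Picard number one and $H$ a dominating family of rational curves on $X$. Every codimension-one foliation $\F$ with $\deg_H\F=0$ is algebraically integrable: it has a nonconstant rational first integral $X\dashrightarrow\PP^1$.
\end{theorem}

The central result of \cite{Kus} is the last assertion of the next theorem. The statement for arbitrary $G/P$ appears to be new.

\begin{theorem}\label{T:adjoint}
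Let $X=G/P$ be a rational homogeneous variety of Picard number one, $\OO_X(1)$ the ample generator of $\Pic(X)$, and $H$ a dominating family of rational curves on $X$. Every codimension-one foliation $\F$ with $\deg_H\F=0$ is defined by
\[
\omega=s_1\,ds_2-s_2\,ds_1,\qquad s_1,s_2\in H^0(X,\OO_X(1)).
\]
In particular, if $X$ is an adjoint variety of Picard number one other than a projective space, then $\F$ is a pencil of hyperplane sections of $X\subset\PP\mathfrak g$.
\end{theorem}

The remaining adjoint varieties have Picard number two. They are the smooth hyperplane sections of $\PP^n\times\PP^n$, $n\ge2$. Let $H_1$ and $H_2$ be the families of lines contracted by the two projections.

\begin{theorem}\label{T:two}
On a smooth hyperplane section of $\PP^n\times\PP^n$, the space of codimension-one foliations with $\deg_{H_1}\F=\deg_{H_2}\F=0$ has exactly two irreducible components if $n\ge3$, both logarithmic. If $n=2$, it has exactly one more, whose general member is a rigid foliation given by an action of the affine group.
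\end{theorem}

In \cite{Kus}, Theorem \ref{T:Fano} is deduced from the structure theorem of Loray, Pereira and Touzet on tangential foliations \cite[Theorem C]{LPT20}. To reach the adjoint case of Theorem \ref{T:adjoint}, Kuster then uses slope stability, results of \cite{LPT13} on reducible and multiple fibers, and a Bott--Borel--Weil computation of $H^0(X,\Omega^2_X(2))$ for each Dynkin type. The cominuscule result of \cite{BKM} also rests on a computation of twisted forms.

None of these tools is used here, and Theorem \ref{T:adjoint} no longer depends on Theorem \ref{T:Fano}. Its whole proof consists of three short lemmas. Projection along the leaves onto a transverse rational curve is a local first integral, and moving the curve changes it by a M\"obius transformation (Lemma \ref{L:move}). On $G/P$, the transverse curves through a point form a connected family (Lemma \ref{L:homog}). These curves cover $X$ outside codimension two, so the local first integrals glue to a global one, which is the required pencil (Lemma \ref{L:develop}).

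The ingredients have a history. Lemma \ref{L:move} is a form of Reeb stability, and Lemma \ref{L:develop} is the classical developing map of a transversely projective structure; see \cite{God}. Producing such structures from families of rational curves is an idea of Loray, Pereira and Touzet \cite[Section 6]{LPT18}, \cite{LPT20}. Continuation along rational curves is combined with simple connectedness in the work of Hwang and Mok \cite{HM}. For the other two theorems, we also borrow the descent of transverse structures through algebraic extensions from \cite{Cas,LPT20}, and the fact that two projective structures differ by the square of a multivalued closed form from \cite{Sca} and \cite[Lemma 2.20]{CLLPT}. The idea of comparing two projective structures in Picard number two is Kuster's. We prove what we need of all this directly.

Section \ref{S:fol} constructs the local first integrals, and Section \ref{S:homog} shows that they are compatible on homogeneous varieties. Theorems \ref{T:Fano} and \ref{T:adjoint} are proved in Section \ref{S:one}, and Theorem \ref{T:two} in Section \ref{S:two}.

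\section{Foliations transverse to rational curves}\label{S:fol}

\subsection{Basic concepts}
Let $\F$ be a codimension-one foliation on a projective manifold $X$, defined by $\omega\in H^0(X,\Omega^1_X\otimes N)$. A \emph{transverse coordinate} at a point $x$ with $\omega(x)\ne0$ is a germ of holomorphic submersion $t\colon(X,x)\to\PP^1$ that is constant on the leaves. It exists by the Frobenius theorem, and every germ of first integral at $x$ is a function of $t$. We use the following standard facts.
\begin{enumerate}
\item[(a)] Fano manifolds, and in particular rational homogeneous varieties, are simply connected \cite[Chapters 4 and 5]{Deb}. If $X$ is simply connected, then $\Pic(X)$ is torsion-free.
\item[(b)] If $Z\subset X$ is Zariski closed of codimension at least two, then $\pi_1(X\setminus Z)=\pi_1(X)$, and every meromorphic function on $X\setminus Z$ is rational (the theorems of Levi and Chow).
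\item[(c)] A general member $f$ of a dominating family is \emph{free}, that is, $f^*T_X$ is globally generated. The free morphisms form a smooth open subset of $\Mor(\PP^1,X)$, over which the evaluation map $\ev(f,z)=f(z)$ is smooth \cite[II.3]{Kol}. Hence a general free curve avoids a given subvariety of codimension two and is transverse to a given reduced divisor.
\end{enumerate}

\subsection{Rational curves and transverse structures}
A \emph{transverse family} is an irreducible Zariski open subset $M\ne\emptyset$ of $\Mor(\PP^1,X)$ consisting of free morphisms $f$ such that $f^*\omega$ vanishes nowhere. For such $f$ we have $\deg f^*N=2$. By (c), every $H$ with $\deg_H\F=0$ gives a transverse family. The image $X_M$ of the smooth morphism $\ev\colon M\times\PP^1\to X$ is Zariski open.

For $(f,z)\in M\times\PP^1$, there is a unique transverse coordinate $u_{f,z}$ at $f(z)$ such that
\[
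u_{f,z}\circ f=\mathrm{id}\quad\text{near }z.
\]
Indeed, it must be $(t\circ f)^{-1}\circ t$, for any transverse coordinate $t$. We call the germs $\gamma\circ u_{f,z}$, with $\gamma\in\PGL_2(\CC)$, the \emph{charts} of $M$ at $f(z)$.

\begin{lemma}\label{L:move}
Let $u$ represent the germ $u_{f,z}$. For all $(g,w)$ close to $(f,z)$, the germ of $u$ at $g(w)$ is $\gamma_g\circ u_{g,w}$ for some $\gamma_g\in\PGL_2(\CC)$.
\end{lemma}

\begin{proof}
By uniqueness, a representative of $u_{f,\zeta}$ also represents $u_{f,\zeta'}$ for $\zeta'$ near $\zeta$. As $\PP^1$ is compact, the germs $u_{f,\zeta}\circ\ev$, $\zeta\in\PP^1$, therefore glue to a holomorphic map
\[
\Phi\colon B\times\PP^1\longrightarrow\PP^1,
\]
where $B$ is a connected neighborhood of $f$ in $M$. Since $\Phi(f,\cdot)$ is the identity, each $\gamma_g=\Phi(g,\cdot)$ has degree one, so it is a M\"obius transformation. For $(g,w)$ close to $(f,z)$ we have $\gamma_g^{-1}\circ u\circ g=\mathrm{id}$ near $w$, and this characterizes $u_{g,w}$.
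\end{proof}

We say that the charts of $M$ are \emph{compatible} if any two charts at the same point differ by a M\"obius transformation. These definitions also make sense for a finite union of transverse families.

\begin{lemma}\label{L:develop}
Suppose that $X$ is simply connected. Let $M$ be a finite union of transverse families whose charts are compatible, and suppose that every prime divisor meets $X_M$. Then there are a line bundle $A$ and sections $s_1,s_2\in H^0(X,A)$ with $N\cong A^{\otimes2}$ and $\omega=s_1\,ds_2-s_2\,ds_1$.
\end{lemma}

\begin{proof}
Since $\ev$ is open, Lemma \ref{L:move} shows that a chart $u$ at $x$ remains a chart at every point of a small connected neighborhood $V$ of $x$. By compatibility, the charts at the points of $V$ are exactly the germs of the maps $\gamma\circ u$. Thus the set of all charts, with the topology of germs, is a covering space of $X_M$.

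The complement of $X_M$ has codimension at least two, so $X_M$ is simply connected and the covering has a section. This section is a holomorphic submersion $\varphi\colon X_M\to\PP^1$ that is constant on the leaves. By (b) it is rational. Write $\varphi=(s_1:s_2)$, where $s_1,s_2$ are sections of a line bundle $A$ with no common divisorial zero. The form $s_1\,ds_2-s_2\,ds_1\in H^0(X,\Omega^1_X\otimes A^{\otimes2})$ defines $\F$, and it vanishes on no divisor because $\varphi$ is a submersion. Hence it is $\omega$, under an isomorphism $A^{\otimes 2}\cong N$.
\end{proof}

\subsection{The Schwarzian derivative}\label{SS:Schwarz}
This subsection is not needed for Theorem \ref{T:adjoint}. Fix a rational $1$-form $\omega_0$ defining $\F$ and a rational vector field $v$ with $\omega_0(v)=1$. For a transverse coordinate $u$, consider the meromorphic germ
\[
S_v(u)=v\Big(\frac{v^2u}{vu}\Big)-\frac12\Big(\frac{v^2u}{vu}\Big)^2 .
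\]
If $t$ is another transverse coordinate, the same expression with $d/dt$ in place of $v$ is the usual Schwarzian derivative $\{u,t\}$. It is a function of $t$, and it vanishes identically if and only if $u$ is a M\"obius transform of $t$. The chain rule reads
\begin{equation}\label{E:chain}
S_v(u)=\{u,t\}\,(vt)^2+S_v(t).
\end{equation}

Let $M$ be a transverse family. By Lemma \ref{L:move}, the germs $S_v(u_{f,z})\circ\ev$ glue to a meromorphic function $\sigma$ on $M\times\PP^1$. We regard $\CC(X)$ as a subfield of $\CC(M\times\PP^1)$ through $\ev$.

\begin{lemma}\label{L:sigma}
The function $\sigma$ is rational, and it is algebraic over $\CC(X)$. It belongs to $\CC(X)$ if and only if the charts of $M$ are compatible.
\end{lemma}

\begin{proof}
Let $\omega_i=\mathcal L_v^i\omega_0$ be the iterated Lie derivatives, and write $f^*\omega_i=b_i(f,z)\,dz$. The $b_i$ are rational functions and $b_0\neq0$. Put $a_j(f,z)=(v^ju_{f,z})(f(z))$. Applying $\mathcal L_v^j$ to the identity $du=(vu)\,\omega_0$ and pulling back by $f$ gives
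\[
a_0=z,\qquad \frac{\partial a_j}{\partial z}=\sum_{i=0}^j\binom ji a_{j+1-i}\,b_i .
\]
By induction the $a_j$ are rational, and so is $\sigma=a_3/a_1-\frac32(a_2/a_1)^2$.

Locally $\sigma$ factors through $\ev$. Thus $(\ev,\sigma)$ has rank $\dim X$, and $\sigma$ is algebraic over $\CC(X)$. It lies in $\CC(X)$ exactly when all charts at a point have the same $S_v$. By \eqref{E:chain}, this is compatibility.
\end{proof}

\section{Rational homogeneous varieties}\label{S:homog}

Let $X=G/P$, with $G$ a connected semisimple group and $P$ a parabolic subgroup. Recall that $P$ is connected.

\begin{lemma}\label{L:homog}
For any codimension-one foliation on $G/P$, the charts of a transverse family $M$ are compatible.
\end{lemma}

\begin{proof}
The set $M'=G\cdot M$ is an irreducible open set of free morphisms, and $\ev\colon M'\times\PP^1\to G/P$ is smooth and equivariant. Hence $M'\times\PP^1\cong G\times^PF$, where $F$ is the fiber over the base point. As $P$ is connected, it preserves each connected component of $F$, and each component then gives an open and closed subset of $M'\times\PP^1$. So $F$ is connected and, being smooth, irreducible.

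The fibers of $\ev\colon M\times\PP^1\to X_M$ are Zariski open in translates of $F$, so they are connected. By Lemma \ref{L:move}, the $\PGL_2(\CC)$-orbit of $u_{f,z}$ is locally constant along such a fiber. It is therefore constant.
\end{proof}

\section{Foliations on Fano varieties with Picard number one}\label{S:one}

In this section $X$ is a Fano manifold of Picard number one, $\deg_H\F=0$, and $M$ is a transverse family given by $H$. Every prime divisor is ample, so it meets the curves of $M$, and hence it meets $X_M$. Thus Lemma \ref{L:develop} applies as soon as the charts of $M$ are compatible.

\begin{proof}[Proof of Theorem \ref{T:Fano}]
Suppose that every rational first integral of $\F$ is constant. By Lemmas \ref{L:develop} and \ref{L:sigma}, the minimal polynomial $p$ of $\sigma$ over $\CC(X)$ has degree $d\ge2$.

The image of $(\ev,\sigma)$ is constructible and dense in the irreducible hypersurface of $X\times\CC$ defined by $p$. So it contains all $d$ points of this hypersurface above a general $x\in X$. The roots of $p$ near $x$ are therefore $S_v(u_1),\dots,S_v(u_d)$, for some charts $u_i$ at $x$. Let $\tau\in\CC(X)$ be their mean and $t$ a transverse coordinate at $x$. By \eqref{E:chain},
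\[
\rho_i:=S_v(u_i)-\tau=h_i(t)\,(vt)^2
\]
for some functions $h_i$ of one variable. No $\rho_i$ is zero, since $p$ has no root in $\CC(X)$.

Each ratio $\rho_i/\rho_1$ is thus constant on the leaves, and it is algebraic over $\CC(X)$. Differentiating its monic minimal equation along rational vector fields tangent to $\F$ shows that the coefficients are first integrals. So they are constant, and so is $\rho_i/\rho_1$. Consequently $\nu=\rho_1^d$ is a constant multiple of $\rho_1\cdots\rho_d$, and lies in $\CC(X)$. As $\sigma$ and $S_v(u_1)$ have the same minimal polynomial,
\[
(\sigma-\tau)^d=\nu\qquad\text{in }\CC(M\times\PP^1).
\]
The morphism $\ev$ is smooth and its image meets every prime divisor. Hence all multiplicities of the divisor of $\nu$ on $X$ are divisible by $d$. Since $\Pic(X)$ is torsion-free, $\nu$ is a $d$-th power in $\CC(X)$. It follows that $\sigma\in\CC(X)$, which contradicts $d\ge2$.
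\end{proof}

\subsection{Foliations on adjoint varieties with Picard number one}

\begin{proof}[Proof of Theorem \ref{T:adjoint}]
By Lemmas \ref{L:homog} and \ref{L:develop}, we have $\omega=s_1\,ds_2-s_2\,ds_1$ with $s_i\in H^0(X,A)$ and $A^{\otimes2}\cong N$. For $f\in M$ we get $\deg f^*A=1$, so $A$ is the ample generator $\OO_X(1)$.

Let $X\subset\PP\mathfrak g$ be adjoint, of Picard number one, and not a projective space. Then $\mathfrak g$ is not of type $A$ or $C$, so its highest root is a fundamental weight. By the Borel--Weil theorem, the adjoint embedding is given by the complete linear system $|\OO_X(1)|$. Thus $s_1$ and $s_2$ are linear forms on $\mathfrak g$.
\end{proof}

\begin{remark}
Conversely, the base locus of a pencil in $|\OO_X(1)|$ has codimension two. A general member of a dominating family of lines avoids it, and so is mapped isomorphically to $\PP^1$. The foliations of degree zero with respect to such a family are therefore exactly the pencils. Their space is the image of a Grassmannian, hence irreducible.
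\end{remark}

\section{Foliations on adjoint varieties with Picard number two}\label{S:two}

Let $X=\{\sum x_iy_i=0\}\subset\PP^n\times\PP^n$, $n\ge2$, with projections $\pi_1(x,y)=x$ and $\pi_2(x,y)=y$. The family $H_i$ consists of the lines in the fibers of $\pi_i$. A prime divisor that misses some line of $H_i$ has degree zero on these lines, so it is a pull-back by $\pi_i$. No prime divisor is a pull-back by both projections.

A foliation of degree zero for both families has $N=\OO_X(2,2)$. On each line of $H_1$ or $H_2$, a section of $\Omega^1_X(2,2)$ induces a section of the trivial bundle $\Omega^1_{\PP^1}(2)$, which vanishes everywhere or nowhere. For a foliation with $N=\OO_X(2,2)$, a general line avoids the singular set, and it cannot lie in a leaf because $N$ is flat along the leaves. So the space in Theorem \ref{T:two} is $\Fol:=\Fol(X,\OO_X(2,2))$.

\subsection{Three types of foliations}
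We first write down equations for the exceptional foliation found in \cite{Kus}.

\begin{example}\label{E:aff}
Let $n=2$, $Q(x)=x_1^2+2x_0x_2$ and $J=x_2y_1-x_1y_0$. On $X$, the function
\[
R=\frac{x_2^2\,Q(y)}{y_0^2\,Q(x)}\qquad\text{satisfies}\qquad R+1=\frac{J^2}{y_0^2\,Q(x)}.
\]
Hence $x_2y_0Q(x)Q(y)\,J^{-1}dR/R$ is a holomorphic section of $\Omega^1_X(2,2)$. It is nonzero, hence nowhere zero, on a general line of each family, so it vanishes on no divisor. It defines a foliation $\Faff\in\Fol$ that leaves $\{x_2Q(x)=0\}$ invariant. The stabilizer of $(1:0:0)$ in $\mathrm{SO}(Q)\cong\PGL_2(\CC)$ is the affine group $\Aff(\CC)$. It preserves $R$ and has two-dimensional general orbits, already on $\PP^2$. Thus its action induces $\Faff$.
\end{example}

\begin{proposition}\label{P:types}
Every $\F\in\Fol$ is of one of the following types:
\begin{enumerate}
\item $\omega=s_1\,ds_2-s_2\,ds_1$ with $s_1,s_2\in H^0(X,\OO_X(1,1))$;
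\item $\F$ is defined by $\pi_1^*\theta_1+\pi_2^*\theta_2$, where each $\theta_i$ has the form $\lambda\,d\log(l_1/l_2)$ or $d(l_1/l_2)$, with $\lambda\in\CC^*$ and $l_1,l_2$ independent linear forms;
\item $n=2$ and $\F$ is conjugate to $\Faff$ under $\PGL_3(\CC)$.
\end{enumerate}
\end{proposition}

We begin with two special cases.

\begin{lemma}\label{L:closed}
If $\F\in\Fol$ and $\theta=\omega/(a(x)b(y))$ is closed for some nonzero quadratic forms $a,b$, then $\F$ is of type (1) or (2).
\end{lemma}

\begin{proof}
The polar divisor of $\theta$ is $\{ab=0\}$. Let $\lambda_j$ be its residues along the distinct irreducible factors $a_j$ of $a$. The residue theorem on a general line of $H_2$ gives $\sum\lambda_j\deg a_j=0$, so $\eta_1=\sum\lambda_j\,da_j/a_j$ is a rational form on $\PP^n$. Define $\eta_2$ from $b$ in the same way. A closed rational form without residues on the simply connected manifold $X$ is exact. Therefore
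\[
\theta=\pi_1^*\eta_1+\pi_2^*\eta_2+d\Big(\frac{h}{a'b'}\Big).
\]
Here $a'=l$ if $a=l^2$ and $a'=1$ otherwise, $b'$ is defined likewise, and $h$ has the bidegree of $a'b'$.

If $a$ were irreducible, then $\eta_1=0$ and $\theta$ would have no pole along $\{a=0\}$. So $a$, and likewise $b$, is a product of linear forms. If both are squares, then $\eta_1=\eta_2=0$ and we get type (1). Otherwise $h/(a'b')$ depends only on $x$ or only on $y$, and we get type (2).
\end{proof}

\begin{lemma}\label{L:cubic}
Suppose that $\F\in\Fol$ leaves $\pi_1^{-1}(\Delta)$ invariant, where $\Delta\subset\PP^n$ is a reduced hypersurface of degree at least three. Then $n=2$ and $\F$ is of type (1) or (3).
\end{lemma}

\begin{proof}
We have $\pi_{1*}\OO_X(1,1)=T_{\PP^n}$. So restricting $\omega$ to the fibers of $\pi_1$ gives a nonzero section of
\[
\pi_{1*}\Omega^1_{X/\PP^n}(2,2)={\textstyle\bigwedge^2}T_{\PP^n}=\Omega^{n-2}_{\PP^n}(n+1),
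\]
and this section vanishes on $\Delta$. Since $H^0(\PP^n,\Omega^p(k))=0$ for $p\ge1$ and $k\le p$, we must have $n=2$ and $\deg\Delta=3$.

By the same computation for $\pi_2$, the fiber $\pi_2^{-1}(y)$ is everywhere transverse to $\F$ for all $y$ outside a cubic curve $\Gamma$. Such a fiber is transverse to the invariant surface $\pi_1^{-1}(\Delta)$, so the line $\ell_y=\{x:\sum x_iy_i=0\}$ meets $\Delta$ in three distinct points. Thus $\Gamma$ contains the duals of the nonlinear components of $\Delta$ and the lines dual to its singular points. For a smooth, nodal or cuspidal cubic, these have total degree $6$, $4+1$ or $3+1$. For a conic with a secant line, the total is $2+2$. Hence $\Delta$ consists of three lines, or of a smooth conic and a tangent line.

As in Lemma \ref{L:move}, near a general fiber of $\pi_2$ there is a first integral that has degree one on each fiber. It is constant on each of the three branches of $\pi_1^{-1}(\Delta)$. So the cross-ratio of $x$ with the three points of $\ell_y\cap\Delta$ is a local first integral, and $\Delta$ determines $\F$.

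For three concurrent lines, the cross-ratio depends only on $x$, contrary to $\deg_{H_1}\F=0$. For the triangle $x_0x_1x_2=0$ it is $-x_0y_0/(x_1y_1)$, which gives type (1). A conic with a tangent line is projectively equivalent to $\{x_2Q(x)=0\}$, and the foliation determined by this cubic is $\Faff$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:types}]
Let $M_i$ be a transverse family given by $H_i$, and let $u_i$ denote any of its charts. By Lemmas \ref{L:homog} and \ref{L:sigma}, $\sigma_i=S_v(u_i)$ is a well-defined rational function on $X$. If $\sigma_1=\sigma_2$, then Lemma \ref{L:develop} applies to $M_1\cup M_2$ and gives type (1). Assume that $\sigma_1\ne\sigma_2$. By \eqref{E:chain},
\[
q:=(\sigma_1-\sigma_2)\,\omega_0^2=\{u_1,u_2\}\,du_2^2 .
\]
This is a nonzero rational section of $N^{-2}$, holomorphic on $X_{M_1}\cap X_{M_2}$. Each polar component therefore misses a line of $H_1$ or $H_2$, and the polar set is $\pi_1^{-1}(\Delta_1)\cup\pi_2^{-1}(\Delta_2)$ for some reduced divisors $\Delta_i\subset\PP^n$. This set is invariant, because for every transverse coordinate $t$ the meromorphic function $q/dt^2$ is a function of $t$.

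Near a general point we can write $q=dw^2$, with $w$ a transverse coordinate. As $(vw)^2=\sigma_1-\sigma_2$ is rational, so are $v^2w/vw$ and $S_v(w)$. Hence
\[
I_i:=\{u_i,w\}=\frac{\sigma_i-S_v(w)}{\sigma_1-\sigma_2},\qquad i=1,2,
\]
are rational functions, constant on the leaves, with $I_1-I_2=1$. For a general $f\in M_i$, write locally $f^*q=dz^2/g(z)^2$, where $z$ is any affine coordinate on $\PP^1$. Along $f$ we may take $u_i=z$ and $d/dw=g\,d/dz$, which gives
\begin{equation}\label{E:I}
I_i\circ f=gg''-\tfrac12(g')^2 .
\end{equation}

\emph{Case 1: $I_1$ and $I_2$ are constant.} Differentiating \eqref{E:I} gives $g'''=0$. So on a general line of either family, $q^{-1}$ is the square of the holomorphic vector field $g\,d/dz$. By (c), $\dv(q)=-2D$ for an effective divisor $D\in|N|$. Its components are pull-backs, so $D=\{a(x)b(y)=0\}$ for quadratic forms $a,b$. After rescaling $a$ we have $q=(\omega/ab)^2$. Thus $\omega/ab=\pm dw$ is closed, and Lemma \ref{L:closed} applies.

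\emph{Case 2: $I_1$ and $I_2$ are nonconstant.} Take a general $f\in M_2$; by transversality, the $I_i\circ f$ are nonconstant. Take a chart $u_1=u_{f_1,z_1}$ of $M_1$ at a general point of $f(\PP^1)$. The first integrals $I_1$ and $I_1\circ f_1\circ u_1$ agree along $f_1$, so they are equal. Hence $h=u_1\circ f$ satisfies
\[
(I_1\circ f_1)\circ h=I_1\circ f,
\]
and $h$ is an algebraic function. Its Puiseux expansions show that $f^*q=\{h,z\}\,dz^2$ has poles of order at most two on $\PP^1$.

The divisor of $f^*q$ has degree $-4$. If there were at most two poles, we would have $f^*q=c\,dz^2/z^2$ in a suitable coordinate, and $I_2\circ f$ would be constant by \eqref{E:I}. So there are at least three poles. They all lie over $\Delta_1$, whence $\deg\Delta_1\ge3$, and Lemma \ref{L:cubic} applies.
\end{proof}

\subsection{The irreducible components}

\begin{proof}[Proof of Theorem \ref{T:two}]
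Let $\mathcal P\subset\Fol$ be the set of foliations of type (1). It is the trace on $\Fol$ of the image of the Grassmannian of pencils in $|\OO_X(1,1)|$, so it is closed and irreducible. A general pencil is recovered from its leaves, so $\dim\mathcal P=2(n^2+2n-2)$.

Let $\mathcal L\subset\Fol$ be the closure of the irreducible family defined by the forms
\[
d\log\frac{l_1(x)}{l_2(x)}+\lambda\,d\log\frac{m_1(y)}{m_2(y)},
\]
with $l_i,m_i$ general linear forms and $\lambda\in\CC^*$. It contains every foliation of type (2), since $d(l_1/l_2)$ is the limit of $\varepsilon^{-1}d\log\big((l_2+\varepsilon l_1)/l_2\big)$ as $\varepsilon\to0$. For $\lambda\notin\mathbb Q$ the general leaf is Zariski dense, so $\mathcal L\not\subset\mathcal P$. For such $\lambda$, the closed form defining the foliation is unique up to a scalar, because the ratio of two such forms is a first integral. Hence $\dim\mathcal L=4n+1<\dim\mathcal P$.

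For $n\ge3$, Proposition \ref{P:types} now shows that the components of $\Fol$ are $\mathcal P$ and $\mathcal L$. In the notation of \cite{Kus}, they are $\Log(1,1)$ and $\Log((1,0)^2,(0,1)^2)$.

Let $n=2$. We claim that $\Faff\notin\mathcal P\cup\mathcal L$. The existence of nonzero quadratic forms $a,b$ with $\omega/ab$ closed is a closed condition on $[\omega]$, since $[a]$ and $[b]$ range over projective spaces. By Lemma \ref{L:closed}, every member of $\mathcal P\cup\mathcal L$ is thus of type (1) or (2). Now $\Faff$ leaves invariant the prime divisor $\{Q(x)=0\}$, of bidegree $(2,0)$. For type (1), every invariant prime divisor lies in a divisor of bidegree $(1,1)$. For type (2), the fiber $\pi_1^{-1}(x)$ is tangent to $\F$ only if $x$ is a pole of $\theta_1$ or the line dual to $x$ passes through the base point of the pencil defined by $\theta_2$. These points $x$ lie on finitely many lines, which cannot contain the conic $\{Q=0\}$. This proves the claim.

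By Proposition \ref{P:types}, the orbit of $\Faff$ is therefore the open set $\Fol\setminus(\mathcal P\cup\mathcal L)$, so $\Faff$ is rigid. The closure of this orbit has dimension at most $\dim\PGL_3(\CC)=8$, so it contains neither $\mathcal L$ nor $\mathcal P$, which have dimensions $9$ and $12$. Hence there are exactly three components.
\end{proof}

\end{document}
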